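# Survival without percolation in the two-dimensional contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact process has two thresholds: above $\lambda_c$ its upper invariant measure is nontrivial, and above $\lambda_p$ the occupied vertices percolate. Liggett and Steif asked whether $\lambda_c<\lambda_p$. In the plane this was known only for spread-out processes of sufficiently large, unspecified range.

We prove it for every range $R\ge2$ by showing that $\lambda_c<2\le\lambda_p$, where $\lambda$ is the total infection rate. The second inequality holds for all reflection-symmetric planar kernels. The first comes from a bound valid on every graph of bounded degree: the critical rate is at most the largest effective resistance from a vertex to infinity. We also give a version of this bound for recurrent lattices.

The nearest-neighbor planar question is not settled here. It is reduced to the inequality $\lambda_c<2$, for a constant whose numerical value is about $1.649$.

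## 1. Introduction and statement of the main result

Let $V$ be a countable set, and let $J\colon V\times V\to[0,\infty)$ be symmetric, zero on the diagonal, with bounded row sums. In the contact process each vertex $x$ is occupied ($\sigma_x=1$) or vacant ($\sigma_x=0$). Occupied vertices become vacant at rate $1$, and a vacant vertex $x$ becomes occupied at rate $\lambda\sum_yJ(x,y)\sigma_y$. Let $\lambda_c$ be the infimum of the $\lambda$ for which the process started from one vertex survives with positive probability.

On $\mathbb Z^d$ we always take $J(x,y)=J(y-x)$, where $J$ is a probability distribution invariant under the coordinate reflections. Thus $\lambda$ is the *total* infection rate. In the nearest-neighbor process $J$ is uniform on the $2d$ unit vectors. In the range-$R$ process it is uniform on $\{-R,\dots,R\}^d\setminus\{0\}$.

Started from the fully occupied state, the process converges to the upper invariant measure $\bar\nu_\lambda$, which is nontrivial for $\lambda>\lambda_c$. Let $\mathcal C$ be the occupied cluster of the origin, always formed with nearest-neighbor edges, and put
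$$\lambda_p=\sup\{\lambda:\bar\nu_\lambda(|\mathcal C|=\infty)=0\}.$$

Liggett and Steif [13] proved that $\lambda_p<\infty$ for $d\ge2$, and asked whether $\lambda_c<\lambda_p$. Van den Berg [1] proved that in the planar nearest-neighbor process $|\mathcal C|$ has an exponential tail for all $\lambda<\lambda_p$. (His parameter is our $\lambda/4$.) That theorem concerns the interval $(\lambda_c,\lambda_p)$, which is not known to be nonempty. In the ecological language of [1], the question is whether vegetation breaks into finite patches before it disappears.

We briefly review what is known. Ráth and Valesin [17] proved $\lambda_c<\lambda_p$ for the range-$R$ process with $R$ large enough, by passing to the limit $R\to\infty$. Fernley and Jacob [3] recently proved it on regular trees, and describe the problem on $\mathbb Z^d$ as open.

An observation of Bethuelsen, recorded in [17], is that $\bar\nu_\lambda$ is dominated by the product measure of density $\lambda/(1+\lambda)$. In the plane this gives at best $\lambda_p\gtrsim1.46$. That is below the numerical value $\lambda_c\approx1.649$ of the nearest-neighbor process [16].

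Upper bounds on $\lambda_c$ are the other difficulty. For the nearest-neighbor process with $d\ge3$, let $G_d$ be the expected number of visits of simple random walk to its starting point. The second-moment method of Griffeath [7] and Holley and Liggett [9] gives $\lambda_c\le G_d/(2-G_d)$, and Xue [19] improved this to $2G_d-1$. In the plane this method fails because the walk is recurrent. The best planar bound we know of is Stacey's $\lambda_c\le3.16$ [18].

Our main result is the following.

**Theorem 1.1.** *For the range-$R$ contact process on $\mathbb Z^2$, with any $R\ge2$,*
$$\lambda_c<2\le\lambda_p .$$
*For every $\lambda\in(\lambda_c,2]$ the measure $\bar\nu_\lambda$ is nontrivial and almost surely all occupied clusters are finite.*

Each inequality is a case of a more general statement.

**Theorem 1.2.** *Let $d\ge2$, let $J$ be any kernel on $\mathbb Z^d$ as above, and let $\lambda\le2$. Then $\bar\nu_\lambda$-a.s. there is no infinite occupied path in the plane $\mathbb Z^2\times\{0\}^{d-2}$. In particular, $\lambda_p\ge2$ if $d=2$.*

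For a continuous-time random walk $X$, write $G(x,y)=\int_0^\infty P_x(X_t=y)\,dt$. If the jump rates are symmetric and are viewed as conductances, then $G(x,x)$ is the effective resistance from $x$ to infinity.

**Theorem 1.3.**

(a) *For any $V$ and $J$, and the walk with jump rates $J$,*
$$\lambda_c\le\sup_xG(x,x).$$

(b) *On $\mathbb Z^d$, let $b_1=1$ and $b_2,b_3,\ldots\ge0$, with $m:=\sum_{n\ge2}nb_n<\infty$. For the walk that jumps by $nz$ at rate $b_nJ(z)$,*
$$\lambda_c\le(1+4m)\,G(0,0).$$

Part (b) is the one that applies in the plane: rare long jumps make the walk transient while $m$ stays small. Part (a) resembles the infrared bound for the Ising model [4]. It has the following consequences.

- For the nearest-neighbor process with $d\ge3$ it gives $\lambda_c\le G_d$. For $d=3$ this is $1.517$, compared with $2.033$ in [19]. With the classical bound $\lambda_c\ge2d/(2d-1)$ [11], it yields $\lambda_c=1+\frac1{2d}+O(d^{-2})$.
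- Since $G_d<2$, Theorem 1.2 then shows that for every $d\ge3$ the nearest-neighbor process has a survival phase with no infinite occupied path in a coordinate plane.
- On the $\Delta$-regular tree, with $J$ the adjacency matrix, it gives $\lambda_c\le\frac{\Delta-1}{\Delta(\Delta-2)}$. Since $\lambda_c\ge\frac1{\Delta-1}$, we get $\lambda_c=\Delta^{-1}+\Delta^{-2}+O(\Delta^{-3})$. According to [3], the second coefficient was only known to lie in $[1,4/3]$.

**Remark.** We do not prove $\lambda_c<\lambda_p$ for the planar nearest-neighbor process, nor for $R=1$. Theorem 1.2 covers both, but our upper bound on $\lambda_c$ is not strong enough for them. In the nearest-neighbor case, Theorem 1.2 and [1] give exponential decay of $|\mathcal C|$ for all $\lambda<2$. What remains is to prove that $\lambda_c<2$.

Liggett and Steif also asked whether, near $\lambda_c$, the measure $\bar\nu_\lambda$ is dominated by product measures of arbitrarily small density. This would imply $\lambda_c<\lambda_p$, and it is listed as open in [17]. The answer is no.

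**Proposition 1.4.** *For the nearest-neighbor or range-$R$ process with $d\ge2$ there is a $p_0>0$ with the following property. For no $\lambda>\lambda_c$ is $\bar\nu_\lambda$ dominated by a product measure of density less than $p_0$.*

Section 2 collects the ingredients and proves Proposition 1.4. Section 3 proves the three theorems.

For Theorem 1.2 we compare the contact process with a zero-field Ising model. For Theorem 1.3 we use a Lyapunov function. Proving survival with an explicit superharmonic function goes back to Holley and Liggett [8], and capacity appears as a percolation criterion in Lyons [14]. Our function is a capacity of the occupied set. The use of submodularity together with translations in Lemma 2.3 is in the spirit of Durrett [2].

For background on the contact process see [11, 12]. We write $A\subset\subset V$ if $A$ is a finite subset of $V$.

## 2. Preliminaries

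### 2.1. Contact process ingredients

We use the graphical representation, and write $(x,s)\to(y,t)$ if there is an active path from $(x,s)$ to $(y,t)$. The vertices reached at time $0$ by active paths from time $-\infty$ have law $\bar\nu_\lambda$. Events asserting the existence of active paths are positively correlated, by Harris's inequality. Since $J$ is symmetric, $\theta(\lambda):=\bar\nu_\lambda(\sigma_0=1)$ equals the probability of survival from the origin.

*Proof of Proposition 1.4.* Choose $\alpha>0$ such that $P((0,0)\to(z,1))\ge\alpha$ for all $\lambda\ge\lambda_c$ and all $z\in\{0,e_1,\dots,e_d\}$. Let $B_k=\{0,\dots,2^k-1\}^d$ and $t_k=d(2^k-1)$. Let $E_k$ be the event that $(0,-t_k)\to(x,0)$ for every $x\in B_k$.

The box $B_k$ is the union of $2^d$ translates of $B_{k-1}$. The lowest corner of each can be reached from the origin in time $t_k-t_{k-1}=d2^{k-1}$ with probability at least $\alpha^{d2^{k-1}}$. By Harris's inequality,
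$$P(E_k)\ge\bigl(\alpha^{d2^{k-1}}P(E_{k-1})\bigr)^{2^d},\qquad P(E_0)=1 .$$
Hence
$$2^{-dk}\log P(E_k)\ge d\log\alpha\sum_{j\ge0}2^{-(d-1)j}\ge2d\log\alpha .$$

The event $E_k$ is independent of the state of the origin at time $-t_k$. So $B_k$ is fully occupied with probability at least $\theta(\lambda)\alpha^{2d|B_k|}$. Letting $k\to\infty$, we see that $p_0=\alpha^{2d}$ works. ∎

### 2.2. Ising model ingredients

For a kernel $J$ on $\mathbb Z^d$, put $\bar\sigma_x=\sum_yJ(y-x)\sigma_y\in[0,1]$. Consider the Ising model with spins $s_x=2\sigma_x-1$ and formal weight
$$\exp\Bigl(\tfrac12\sum_{\{x,y\}}J(y-x)s_xs_y\Bigr).$$
Given the other spins, the odds of $\sigma_x=1$ against $\sigma_x=0$ are $e^{2\bar\sigma_x-1}$.

Changing $\sigma_y$ changes the conditional probability of $\sigma_x=1$ by at most $J(y-x)/2$. These numbers sum to $1/2$, so by Dobrushin's criterion [6, Chapter 8] there is a unique Gibbs measure $\mu$. It is positively associated, because the interaction is ferromagnetic. By uniqueness it is tail trivial, and invariant under translations, coordinate reflections and the global spin flip.

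We use the following theorem of Gandolfi, Keane and Russo [5].

**Theorem 2.1.** *Let a probability measure on $\{0,1\}^{\mathbb Z^2}$ be positively associated, invariant under translations and axis reflections, and ergodic under horizontal and under vertical translations separately. If the origin lies in an infinite occupied cluster with positive probability, then a.s. every finite set is surrounded by an occupied circuit.*

### 2.3. Random walk ingredients

Let $X$ be a continuous-time walk on $V$ with symmetric jump rates $c(x,y)$ and bounded total rates. Suppose that $g:=\sup_xG(x,x)<\infty$. For $A\subset\subset V$ define
$$u_A(x)=E_x\exp\Bigl(-\frac1g\int_0^\infty 1_A(X_t)\,dt\Bigr),\qquad w_A=\frac1g\,1_A\,u_A,\qquad f(A)=\sum_xw_A(x).$$
Thus $f(A)$ is the capacity of $A$ viewed as a partly transparent obstacle. Clearly $0<u_A\le1$, and $u_A$ decreases when $A$ grows.

For a nonnegative integrable function $k$,
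$$1-e^{-\int_0^\infty k}=\int_0^\infty k(t)\,e^{-\int_t^\infty k}\,dt .$$
Taking $k(t)=1_A(X_t)/g$ and using the Markov property gives
$$u_A=1-Gw_A. \tag{1}$$
Applying the generator of $X$ to (1) gives
$$\sum_yc(x,y)\bigl(u_A(y)-u_A(x)\bigr)=w_A(x). \tag{2}$$

The kernel $G$ is symmetric and positive semidefinite. For finitely supported $w$ put $\|w\|^2=\langle w,Gw\rangle$.

**Lemma 2.2.** *Let $A\subset B\subset\subset V$.*

(a) $f(B)-f(A)=\frac1g\sum_{x\in B\setminus A}u_A(x)u_B(x)$.

(b) $f(B\cup C)-f(B)\le f(A\cup C)-f(A)$ *for every* $C\subset\subset V$.

(c) $\|w_B-w_A\|^2\le f(B)-f(A)$.

(d) *If $B\setminus A=\{y\}$, then $f(B)-f(A)\le1/g$ and*
$$\frac{u_A(y)^2}{2g}\le f(B)-f(A)\le\frac{2u_B(y)^2}{g}.$$

*Proof.* (a) By (1) and the symmetry of $G$, we have $\langle w_B,1-u_A\rangle=\langle w_A,1-u_B\rangle$. So
$$f(B)-f(A)=\langle w_B,u_A\rangle-\langle w_A,u_B\rangle,$$
and the terms with $x\in A$ cancel.

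(b) This follows from (a), since $C\setminus B\subset C\setminus A$ and $u$ is decreasing in the set.

(c) By (1), $\|w_B-w_A\|^2=\langle w_B-w_A,\,u_A-u_B\rangle$. On $A$ we have $w_B\le w_A$ and $u_A\ge u_B$, so those terms are nonpositive. The remaining terms sum to at most the right side of (a).

(d) Again using $w_B\le w_A$ on $A$,
$$u_A(y)-u_B(y)=G(w_B-w_A)(y)\le G(y,y)\,w_B(y)\le u_B(y).$$
So $u_A(y)\le2u_B(y)$. Insert this in (a). ∎

The next lemma bounds the effect of a long jump by the effect of ordinary births. It is essential that the bound is linear in $n$.

**Lemma 2.3.** *Suppose that $V=\mathbb Z^d$ and that the walk is translation invariant. For $A\subset\subset\mathbb Z^d$, $z\in\mathbb Z^d$ and $n\ge1$,*
$$\sum_xw_A(x)\bigl(u_A(x+nz)-u_A(x)\bigr)\le2n\sum_{y\in(A+z)\setminus A}\bigl(f(A\cup\{y\})-f(A)\bigr).$$

*Proof.* Put $D(z)=f(A\cup(A+z))-f(A)$. By translation invariance, $D(-z)=D(z)$.

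Let $A'=A-nz$ and $B=A\cup A'$. Then $u_{A'}(x)=u_A(x+nz)$ and $\|w_{A'}\|=\|w_A\|$. By (1), the left side of the lemma equals
$$\langle w_A,\,Gw_A-Gw_{A'}\rangle=\tfrac12\|w_A-w_{A'}\|^2 .$$
By Lemma 2.2(c), both $\|w_B-w_A\|^2$ and $\|w_B-w_{A'}\|^2$ are at most $D(nz)$. So the left side is at most $2D(nz)$.

Now add the translates $A+z,\dots,A+nz$ to $A$ one at a time. By Lemma 2.2(b), each increases $f$ by at most $D(z)$. Since $f$ is increasing, $D(nz)\le nD(z)$.

Finally, add the points of $(A+z)\setminus A$ to $A$ one at a time. Lemma 2.2(b) then bounds $D(z)$ by the sum on the right side of the lemma. ∎

We also need two facts about sums of uniform variables. Let $L=2R+1$, and let $S_k$ be the sum of $k$ independent uniform variables on $\{-R,\dots,R\}$. Put $c_k=\max_jP(S_k=j)$, so that $c_0=1$ and $c_1=c_2=1/L$. Mattner and Roos [15] proved that
$$c_k^2\le\frac{6}{\pi(L^2-1)k}\qquad(k\ge3). \tag{3}$$

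Moreover, for all integers $j$ and $M\ge1$,
$$P(S_k\in j+M\mathbb Z)\le c_k+\frac1M. \tag{4}$$
Indeed, the law of $S_k$ is log-concave, so the sets $\{i:P(S_k=i)>r\}$ are intervals. An interval of $\ell$ integers contains at most $1+\ell/M$ points of the progression. Integrating over $r\in(0,c_k)$ gives (4).

## 3. Proof of Theorem 1.1

We prove Theorems 1.2 and 1.3, and then estimate one Green function.

### 3.1. Proof of Theorem 1.2

Fix a finite box $B$. Consider the Markov chain on $\{0,1\}^B$, with all vertices outside $B$ kept occupied, in which

- occupied vertices become vacant at rate $1$, and
- a vacant vertex $x$ becomes occupied at rate $e^{2\bar\sigma_x-1}$.

This chain is irreducible. The ratio of its birth and death rates equals the conditional odds of Section 2.2. So it is reversible for the Ising measure $\mu_B^+$ with plus boundary condition.

For $\lambda\le2$ and $r\in[0,1]$ we have
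$$\lambda r\le2r\le e^{2r-1},$$
and the right side is increasing in $r$. The death rates of the chain and of the contact process agree. Start both from the fully occupied state. The standard monotone coupling [11, Chapter III] keeps the contact process below the chain at all times.

Letting time tend to infinity shows that $\bar\nu_\lambda$ is dominated by $\mu_B^+$. Letting $B\uparrow\mathbb Z^d$ shows that it is dominated by $\mu$.

The restriction of $\mu$ to the plane satisfies the hypotheses of Theorem 2.1, with ergodicity following from tail triviality. Suppose that its occupied vertices percolate. By Theorem 2.1 there is then a.s. no infinite vacant cluster in the plane. This contradicts the invariance of $\mu$ under the spin flip. So the occupied vertices do not percolate in the plane under $\mu$, nor therefore under $\bar\nu_\lambda$. ∎

### 3.2. Proof of Theorem 1.3

We treat both parts together, putting $m=0$ in part (a). We may assume that $g=\sup_xG(x,x)$ is finite. Let $f$ be the capacity of Section 2.3 for the walk in the statement. For $A\subset\subset V$ define
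$$\mathrm{Loss}(A)=\sum_{x\in A}\bigl(f(A)-f(A\setminus\{x\})\bigr),$$
$$\mathrm{Gain}(A)=\sum_{x\in A,\ y\notin A}J(x,y)\bigl(f(A\cup\{y\})-f(A)\bigr).$$
When the occupied set is $A$, the drift of $f$ is $\lambda\,\mathrm{Gain}(A)-\mathrm{Loss}(A)$.

**Lemma 3.1.** *For every $A\subset\subset V$,* $\ \mathrm{Loss}(A)\le(1+4m)\,g\,\mathrm{Gain}(A)$.

*Proof.* Write $u=u_A$ and $w=w_A$. By Lemma 2.2(d),
$$\mathrm{Loss}(A)\le\frac2g\sum_{x\in A}u(x)^2=2g\sum_xw(x)^2. \tag{5}$$

Multiply (2) by $w(x)$ and sum over $x$. This gives $\sum_xw(x)^2=T_1+T_2$, where
$$T_1=\frac1g\sum_{x\in A}\sum_yJ(x,y)\,u(x)\bigl(u(y)-u(x)\bigr),$$
$$T_2=\sum_{n\ge2}b_n\sum_zJ(z)\sum_xw(x)\bigl(u(x+nz)-u(x)\bigr).$$
The term $T_2$ is absent in part (a).

In $T_1$, an unordered pair $\{x,y\}\subset A$ contributes $-J(x,y)(u(x)-u(y))^2/g\le0$. For $y\notin A$ we use $u(x)(u(y)-u(x))\le u(y)^2/4$. With Lemma 2.2(d) this gives
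$$T_1\le\frac1{4g}\sum_{x\in A,\ y\notin A}J(x,y)\,u(y)^2\le\tfrac12\,\mathrm{Gain}(A).$$

By Lemma 2.3,
$$T_2\le2m\sum_zJ(z)\sum_{y\in(A+z)\setminus A}\bigl(f(A\cup\{y\})-f(A)\bigr)=2m\,\mathrm{Gain}(A).$$
Inserting both bounds in (5) proves the lemma. ∎

Let $\lambda>\lambda^*:=(1+4m)g$. Choose $\kappa>0$ with $e^{2\kappa/g}=\lambda/\lambda^*$, and put $\varphi(A)=e^{-\kappa f(A)}$. One transition changes $f$ by an amount $\delta\in[0,1/g]$, and for such $\delta$,
$$e^{\kappa\delta}-1\le\kappa\delta\,e^{\kappa/g},\qquad1-e^{-\kappa\delta}\ge\kappa\delta\,e^{-\kappa/g}.$$
Hence the generator $\mathcal L$ of the contact process satisfies, by Lemma 3.1,
$$\mathcal L\varphi(A)\le\kappa\,\varphi(A)\bigl(e^{\kappa/g}\,\mathrm{Loss}(A)-\lambda e^{-\kappa/g}\,\mathrm{Gain}(A)\bigr)\le0 .$$

The process on finite sets does not explode, and $\varphi$ is bounded. So $\varphi$ evaluated along the process is a supermartingale. We have $\varphi(\emptyset)=1$, while $f(\{x\})\ge1/(2g)$ by Lemma 2.2(d). The probability of extinction from $\{x\}$ is therefore at most
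$$\varphi(\{x\})\le(\lambda^*/\lambda)^{1/4}<1.\qquad∎$$

### 3.3. The Green function for the range-$R$ process

Let $d=2$, $R\ge2$ and $L=2R+1$. Put $\gamma=25/L^2\le1$ and $a_k=c_k^2$. Since $24/(L^2-1)\le\gamma$, (3) gives
$$a_1=a_2=0.04\gamma,\qquad a_k\le\frac{\gamma}{4\pi k}\quad(k\ge3). \tag{6}$$
In particular, $a_k\le0.12/(k+1)$ for all $k\ge1$.

Take $M=640$ and $\beta=1/25600$, so that $M\beta=1/40$ and $M^2\beta=16$. In Theorem 1.3(b) let $b_n=\beta^i$ if $n=M^i$, and $b_n=0$ otherwise. Then
$$m=\sum_{i\ge1}40^{-i}=\frac1{39}.$$

**Lemma 3.2.** *For this walk, $G(0,0)\le1.81$.*

*Proof.* Let $Y^0,Y^1,\dots$ be independent walks, each of which jumps at the rings of a rate-one clock, by a uniform element of $\{-R,\dots,R\}^2$. The zero jump is allowed. Put
$$Z_t=\sum_{i\ge0}M^iY^i_{\beta^it}.$$
Our walk is $Z$ run faster by the factor $L^2/(L^2-1)$.

Let $F_t$ be the event that at least one of the clocks of $Z$ has rung by time $t$, and put
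$$h(t)=\sup_xP(Z_t=x,\,F_t).$$
Since $P(F_t^c)\le e^{-t}$,
$$G(0,0)\le(1-0.04\gamma)\Bigl(1+\int_0^\infty h(t)\,dt\Bigr). \tag{7}$$

Let $N_t$ be the number of rings of the clock of $Y^0$ by time $t$, and put $p(t)=E[a_{N_t};N_t\ge1]$. Given $N_t=k$, the two coordinates of $Y^0_t$ are independent copies of $S_k$. Since $E[1/(N_t+1)]\le1/t$, we have $p(t)\le0.12/t$.

*Two direct bounds.* Given that some clock has rung, no value of $Z_t$ has probability above $L^{-2}$. The total rate of the clocks is $1/(1-\beta)$, so $h(t)\le\gamma t$. Separating the cases $N_t\ge1$ and $N_t=0$ also gives
$$h(t)\le p(t)+\gamma\beta te^{-t}.$$
As $\int_0^\infty P(N_t=k)\,dt/t=1/k$, it follows from (6) that
$$\int_0^\infty\frac{h(t)}t\,dt\le\gamma\Bigl(0.06+\frac1{4\pi}\Bigl(\frac{\pi^2}6-\frac54\Bigr)+\beta\Bigr)\le0.0915\gamma. \tag{8}$$

*A recursion.* We can write $Z_t=Y^0_t+MZ'_{\beta t}$, where $Z'$ is a copy of $Z$ independent of $Y^0$. Distinguish whether or not a clock of $Z'$ has rung by time $\beta t$. This gives
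$$h(t)\le p(t)e^{-\beta t}+h(\beta t)\,\sup_xP(Y^0_t\in x+M\mathbb Z^2).$$
By (4), the supremum is at most
$$E\Bigl(c_{N_t}+\frac1M\Bigr)^2\le3Ea_{N_t}+\frac3{2M^2}\le3e^{-t}+\frac{0.36}t+\frac3{2M^2}.$$

We integrate the recursion over $[0,T]$, writing $H_T=\int_0^Th$. There are four terms.

1. With $q=1/(1+\beta)$, (6) gives
$$\int_0^\infty p(t)e^{-\beta t}\,dt=\sum_{k\ge1}a_kq^{k+1}\le\gamma\Bigl(0.08+\frac{\log25601-q-q^2/2}{4\pi}\Bigr)\le0.7686\gamma .$$
Here we used $\log25601<10.151$ and $q+q^2/2>1.499$.
2. Since $h(t)\le\gamma t$, we have $\int_0^\infty3e^{-t}h(\beta t)\,dt\le3\beta\gamma\le0.0002\gamma$.
3. By (8), $\int_0^\infty0.36\,h(\beta t)\,dt/t\le0.0330\gamma$.
4. Finally, $\frac3{2M^2}\int_0^Th(\beta t)\,dt=\frac3{32}H_{\beta T}\le\frac3{32}H_T$.

Since $H_T$ is finite, we obtain
$$H_T\le\frac{32}{29}\cdot0.8018\gamma\le0.885\gamma\qquad\text{for every }T.$$
By (7), $G(0,0)\le(1-0.04\gamma)(1+0.885\gamma)$. This expression is increasing for $\gamma\in[0,1]$, and equals $1.8096$ at $\gamma=1$. ∎

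Theorem 1.3(b) and Lemma 3.2 give
$$\lambda_c\le\frac{43}{39}\cdot1.81<1.996 .$$
By Theorem 1.2, all occupied clusters are a.s. finite for $\lambda\le2$. This completes the proof of Theorem 1.1. ∎

**Remark.** The range-$R$ kernel was used only in Section 3.3. The conclusion of Theorem 1.1 holds for every planar kernel for which the bound in Theorem 1.3(b) can be made smaller than $2$. In particular, it holds for every heavy-tailed kernel whose own random walk has $G(0,0)<2$.
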